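\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\title{Circular Proofs for G\"{o}del-L\"{o}b Logic\\ without Cut Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Gseq}{\mathsf{GL_{Seq}}}
\newcommand{\Ginf}{\mathsf{GL}_{\infty}}
\newcommand{\Gcirc}{\mathsf{GL_{circ}}}
\newcommand{\BoxGL}{\Box_{\mathsf{GL}}}
\newcommand{\ov}{\overline}

\begin{document}
\maketitle

\begin{abstract}
We give a short syntactic proof of Shamkanov's theorem that ordinary, non-well-founded and circular sequent proofs for the provability logic $\GL$ derive the same sequents. A single Boolean valuation does the work of cut elimination. Lyndon interpolation for $\GL$ then follows without the fixed-point theorem.
\end{abstract}

\section{Introduction}

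The G\"{o}del-L\"{o}b logic $\GL$ is the modal logic of provability in Peano arithmetic. D.~Shamkanov \cite{Sha14} showed that the sequent calculus for $\mathsf{K4}$ becomes equivalent to the usual calculus for $\GL$ once proofs may be circular or infinite (see also \cite{Iem16}). His argument starts from cut elimination for $\GL$, itself a delicate result \cite{Val83, GorRam12, GRS21}. It goes on through inversion, contraction, three corecursive proof transformations and a soundness lemma for circular derivations with open assumptions. Later work on such calculi eliminates cuts in the non-well-founded proofs themselves \cite{SavSha21, SSZ24, SieStu26}, or proves completeness by means of proof-search games \cite{Gig26}.

In this note we prove the theorem without cut reduction, contraction lemmas or Kripke models. One Boolean valuation shows that a non-initial sequent provable in the Hilbert calculus follows by a rule of $\mathsf{K4}$ from sequents that are again provable there. Repeating this step until a sequent recurs gives a circular proof. One induction turns any non-well-founded proof into an ordinary one. Admissibility of cut comes out as a consequence.

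Both tools have precedents. The modal case of the first step is essentially the admissibility in $\GL$ of the extension rules studied by E.~Je\v{r}\'{a}bek \cite{Jer05}. Proving such facts by a valuation defined from derivability is a modal form of Kleene's slash \cite{Kle62}; see \cite{Jer06}. The induction is adapted from the work of Yu.~Savateev and D.~Shamkanov \cite{SavSha21} on the Grzegorczyk logic. Our contribution is the observation that the valuation yields circular proofs directly, so that these two tools suffice for the whole theorem.

Lyndon interpolation for $\GL$ was proved semantically in \cite{Sha11}. It was derived from circular proofs in \cite{Sha14}, in a strengthened form, by solving a fixed-point equation at each back-link. We obtain the same strengthened form by running our induction on split sequents, again following the method of \cite{SavSha21}. No equations have to be solved.

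Section 2 fixes the notation and checks that the ordinary calculus is sound. Section 3 proves the equivalence of the three systems, and Section 4 treats interpolation. The proofs do not depend on any of the results cited above.

\section{Preliminaries}

We keep the language and the calculi of \cite{Sha14}. \textit{Literals} are atoms $P$ and their complements $\ov{P}$. \textit{Formulas} are generated from literals, $\top$ and $\bot$ by $\wedge$, $\vee$, $\Box$ and $\Diamond$. The \textit{negation} $\ov{A}$ results from $A$ by exchanging $P$ with $\ov{P}$, $\top$ with $\bot$, $\wedge$ with $\vee$, and $\Box$ with $\Diamond$ throughout. Thus $\ov{\ov{A}} = A$ and $\ov{\Box A} = \Diamond \ov{A}$. We abbreviate $\ov{A} \vee B$ by $A \to B$.

A \textit{valuation} assigns truth values to all formulas so that $\top$, $\bot$, $\wedge$, $\vee$ have their classical meaning and $A$, $\ov{A}$ always get opposite values. Any assignment of values to the atoms and to the formulas $\Box B$ extends uniquely to a valuation. A \textit{tautology} is a formula true under every valuation.

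The Hilbert calculus $\GL$ has the rules of modus ponens and necessitation $B / \Box B$, and the following axioms:
\begin{itemize}
\item[(i)] all tautologies;
\item[(ii)] $\Box (B \to C) \to (\Box B \to \Box C)$;
\item[(iii)] $\Box (\Box B \to B) \to \Box B$.
\end{itemize}
As in any normal modal logic, $\Box$ is monotone and commutes with finite conjunctions. It is also well known \cite{Boo93} that $\GL \vdash \Box B \to \Box\Box B$. Indeed, for $E = B \wedge \Box B$ we have $\GL \vdash B \to (\Box E \to E)$. Hence $\Box B$ implies $\Box E$ by monotonicity and (iii), and $\Box E$ implies $\Box\Box B$.

\textit{Sequents} are finite multisets of formulas; a set is read as a multiset without repetitions. We write $\Diamond\Gamma$ for the result of prefixing $\Diamond$ to each member of $\Gamma$, and $\Gamma^\sharp$ for the disjunction of $\Gamma$, the empty disjunction being $\bot$. The \textit{size} of $\Gamma$ is the total number of occurrences of literals, constants, connectives and modal operators in it. Throughout the paper,
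\[
\vdash \Gamma \quad \text{means} \quad \GL \vdash \Gamma^\sharp ,
\]
and we then call $\Gamma$ \textit{$\GL$-provable}. Since this notion refers to the Hilbert calculus, it is closed under tautological consequence, and in particular under weakening and cut.

The calculus $\Gseq$ is a one-sided version of the calculus of G.~Sambin and S.~Valentini \cite{SamVal82}. Its \textit{initial sequents} are $\Gamma, A, \ov{A}$ and $\Gamma, \top$, where $A$ is any formula. Its rules are
\[
\wedge\;\frac{\Gamma, A \qquad \Gamma, B}{\Gamma, A \wedge B}\,, \qquad
\vee\;\frac{\Gamma, A, B}{\Gamma, A \vee B}\,, \qquad
\BoxGL\;\frac{\Delta, \Diamond\Delta, \Diamond\ov{A}, A}{\Diamond\Delta, \Box A, \Sigma}\,.
\]
Its proofs are finite trees built by these rules, with initial sequents at the leaves.

\begin{lem}\label{sound}
The rules of $\Gseq$ preserve $\GL$-provability. Consequently, $\Gseq \vdash \Gamma \Longrightarrow \GL \vdash \Gamma^\sharp$.
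\end{lem}
\begin{proof}
Propositional logic takes care of the initial sequents and the rules $\wedge$, $\vee$. For $\BoxGL$, let $H$ be the conjunction of all $\ov{D} \wedge \Box\ov{D}$ with $D \in \Delta$. The premise gives $\vdash H \to (\Box A \to A)$, so $\vdash \Box H \to \Box A$ by monotonicity and (iii). From $\vdash \Box\ov{D} \to \Box\Box\ov{D}$ we get $\vdash \bigwedge_{D \in \Delta} \Box\ov{D} \to \Box H$. Therefore $\vdash \Diamond\Delta, \Box A, \Sigma$.
\end{proof}

\section{Circular and Non-well-founded Proofs}

The calculus $\mathsf{K4_{Seq}}$ has the same initial sequents, the rules $\wedge$ and $\vee$, and the modal rule
\[
\Box\;\frac{\Delta, \Diamond\Delta, A}{\Diamond\Delta, \Box A, \Sigma}\,.
\]
An \textit{$\infty$-proof} is a possibly infinite tree built by these three rules, with initial sequents at the leaves. A \textit{circular proof} is a finite tree built by these rules in which every non-initial leaf has a \textit{back-link} to a node strictly below it, on its branch, that carries the same sequent. We write $\Ginf \vdash \Gamma$ if $\Gamma$ has an $\infty$-proof, and $\Gcirc \vdash \Gamma$ if it has a circular proof.

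We use two evident properties of the three rules. A premise consists of subformulas of formulas in the conclusion. For $\wedge$ and $\vee$, a premise also has smaller size than the conclusion.

\begin{thm}[Shamkanov \cite{Sha14}]\label{main}
For every sequent $\Gamma$,
\[
\Gseq \vdash \Gamma \iff \Ginf \vdash \Gamma \iff \Gcirc \vdash \Gamma \iff \GL \vdash \Gamma^\sharp .
\]
\end{thm}

We prove the cycle of implications
\[
\GL \vdash \Gamma^\sharp \Longrightarrow \Gcirc \vdash \Gamma \Longrightarrow \Ginf \vdash \Gamma \Longrightarrow \Gseq \vdash \Gamma \Longrightarrow \GL \vdash \Gamma^\sharp .
\]
The second holds because a circular proof unravels along its back-links to an $\infty$-proof. The fourth is Lemma \ref{sound}. The first and the third are Lemmas \ref{tocirc} and \ref{toseq} below.

\begin{lem}\label{step}
Every non-initial $\GL$-provable sequent $\Gamma$ is the conclusion of an inference of $\mathsf{K4_{Seq}}$ with $\GL$-provable premises. In the case of the rule $\Box$, the multiset $\Delta$ can be taken without repetitions.
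\end{lem}
\begin{proof}
If some member of $\Gamma$ is a conjunction or a disjunction, take the corresponding rule. Its premises are tautological consequences of its conclusion.

Otherwise every member of $\Gamma$ is $\bot$, a literal, or a formula beginning with $\Box$ or $\Diamond$. Let $\Delta$ be the set $\{ D \colon \Diamond D \in \Gamma \}$. Define a valuation by putting, for all atoms $P$ and all formulas $B$,
\[
P \text{ is true} \iff \ov{P} \in \Gamma, \qquad\quad
\Box B \text{ is true} \iff {} \vdash \Delta, \Diamond\Delta, B .
\]
Then every theorem of $\GL$ is true, by induction on its Hilbert proof.
\begin{itemize}
\item Tautologies are true, and modus ponens preserves truth.
\item Axiom (ii) is true, since $\vdash \Delta, \Diamond\Delta, B \to C$ and $\vdash \Delta, \Diamond\Delta, B$ together give $\vdash \Delta, \Diamond\Delta, C$.
\item For axiom (iii), let $\Box(\Box B \to B)$ be true, that is, $\vdash \Delta, \Diamond\Delta, \Diamond\ov{B}, B$. Lemma \ref{sound} gives $\vdash \Diamond\Delta, \Box B$. These two sequents tautologically imply $\Delta, \Diamond\Delta, B$, so $\Box B$ is true.
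\item If $\Box B$ is obtained by necessitation, then $\vdash B$. Hence $\vdash \Delta, \Diamond\Delta, B$, and $\Box B$ is true.
\end{itemize}

In particular $\Gamma^\sharp$ is true, so $\Gamma$ has a true member. This member is not $\bot$. It is not a literal: if $\ov{P} \in \Gamma$, then $\ov{P}$ is false by definition, and if $P \in \Gamma$, then $\ov{P} \notin \Gamma$ as $\Gamma$ is not initial, so $P$ is false. It is not a formula $\Diamond D$ either, since $D \in \Delta$ gives $\vdash \Delta, \Diamond\Delta, \ov{D}$, which makes $\Box\ov{D}$ true.

So the true member is a formula $\Box A$. Then $\vdash \Delta, \Diamond\Delta, A$, and $\Gamma$ has the form $\Diamond\Delta, \Box A, \Sigma$, as required.
\end{proof}

\begin{lem}\label{tocirc}
$\GL \vdash \Gamma^\sharp \Longrightarrow \Gcirc \vdash \Gamma$.
\end{lem}
\begin{proof}
Grow a tree of $\GL$-provable sequents upwards from $\Gamma$. Stop at a node if its sequent is initial. Stop and add a back-link if its sequent occurs lower on the same branch. Otherwise continue by Lemma \ref{step}.

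It remains to see that the tree is finite, and here we count as in \cite{Sha14}. Only subformulas of members of $\Gamma$ occur in the tree. As $\Delta$ has no repetitions, there are finitely many possible premises $\Delta, \Diamond\Delta, A$ of the rule $\Box$. Let $N$ bound their sizes and the size of $\Gamma$. The other rules decrease size upwards, so all sequents in the tree have size at most $N$. Hence only finitely many different sequents occur. Since we stop at the first repetition, the branches have bounded length, and the tree is finite.
\end{proof}

The rule $\BoxGL$ differs from $\Box$ only by the formula $\Diamond\ov{A}$ in its premise. To make an $\infty$-proof finite, we add these formulas and carry them upwards. When $\Box A$ is principal for the second time on a branch, it meets its own negation, and the branch closes.

For an $\infty$-proof $\pi$, let $F_\pi$ be the set of all $\ov{A}$ such that $\Box A$ is a member of some sequent in $\pi$. This set is finite by the subformula property.

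\begin{lem}\label{toseq}
$\Ginf \vdash \Gamma \Longrightarrow \Gseq \vdash \Gamma$.
\end{lem}
\begin{proof}
Fix an $\infty$-proof $\pi$. We show that
\[
\Gseq \vdash \Gamma, \Diamond\Theta, \Pi
\]
for every sequent $\Gamma$ in $\pi$, every set $\Theta \subseteq F_\pi$ and every sequent $\Pi$. The lemma is the case $\Theta = \Pi = \emptyset$. We use induction on $|F_\pi \setminus \Theta|$, with a subinduction on the size of $\Gamma$.

If $\Gamma$ is initial, so is $\Gamma, \Diamond\Theta, \Pi$. If $\Gamma$ is obtained in $\pi$ by $\wedge$ or $\vee$, apply the subinduction hypothesis to the premises and then use the same rule.

Suppose $\Gamma = \Diamond\Delta, \Box A, \Sigma$ is obtained from $\Delta, \Diamond\Delta, A$. If $\ov{A} \in \Theta$, then $\Gamma, \Diamond\Theta, \Pi$ contains both $\Box A$ and $\Diamond\ov{A}$, so it is initial. If $\ov{A} \notin \Theta$, apply the induction hypothesis to $\Delta, \Diamond\Delta, A$, with $\Theta \cup \{\ov{A}\}$ in place of $\Theta$ and $\Theta$ in place of $\Pi$. It provides the premise of the inference
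\[
\BoxGL\;\frac{\Delta, \Theta, \Diamond\Delta, \Diamond\Theta, \Diamond\ov{A}, A}{\Diamond\Delta, \Diamond\Theta, \Box A, \Sigma, \Pi}\,,
\]
whose conclusion is $\Gamma, \Diamond\Theta, \Pi$.
\end{proof}

This proves Theorem \ref{main}. Since $\GL$-provability is closed under cut, we have also shown that cut is admissible in $\Gseq$, $\Ginf$ and $\Gcirc$.

\section{Lyndon Interpolation without Fixed Points}

For each literal $L$ take a new symbol $L^\circ$. Let $w(A)$ consist of all $L$ that have an occurrence in $A$ outside every modal operator, and all $L^\circ$ such that $L$ has an occurrence in $A$ under a modal operator. An occurrence of $\ov{P}$ does not count as an occurrence of $P$. For a sequent $\Gamma$, let $w(\Gamma)$ be the union of the sets $w(A)$ with $A \in \Gamma$. Negation complements each literal and leaves it in place, so $w(C) \subseteq w(A)$ is equivalent to $w(\ov{C}) \subseteq w(\ov{A})$.

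\begin{thm}[Shamkanov \cite{Sha11, Sha14}]\label{lyndon}
Let $\GL \vdash A \to B$. Then some formula $C$ satisfies
\[
\GL \vdash A \to C, \qquad \GL \vdash C \to B, \qquad w(C) \subseteq w(A) \cap w(B).
\]
\end{thm}

We combine Maehara's method of split sequents with the induction of Lemma \ref{toseq}. Each side of the splitting keeps its own set $\Theta$. An added formula $\Diamond\ov{A}$ then serves only to close a branch against a formula $\Box A$ on the same side, so it contributes no literals to the interpolant.

\begin{lem}\label{split}
Let the sequent $\Gamma_1, \Gamma_2$ occur in an $\infty$-proof $\pi$, and let $\Theta_1, \Theta_2 \subseteq F_\pi$. Then there is a formula $C$ such that
\begin{align*}
&\vdash \Gamma_1, \Diamond\Theta_1, C, & w(\ov{C}) &\subseteq w(\Gamma_1),\\
&\vdash \Gamma_2, \Diamond\Theta_2, \ov{C}, & w(C) &\subseteq w(\Gamma_2).
\end{align*}
\end{lem}
\begin{proof}
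We use induction on $|F_\pi \setminus \Theta_1| + |F_\pi \setminus \Theta_2|$, with a subinduction on the size of $\Gamma_1, \Gamma_2$. Exchanging the indices $1$, $2$ and replacing $C$ by $\ov{C}$ changes neither the four conditions nor the two measures. So we may argue up to this symmetry.

Let $\Gamma_1, \Gamma_2$ be initial. If $\Gamma_2$ is itself initial, take $C = \top$. Up to symmetry, the only other case is that $\ov{A} \in \Gamma_1$ and $A \in \Gamma_2$ for some $A$. Then take $C = A$.

Now let $\Gamma_1, \Gamma_2$ be the conclusion of an inference in $\pi$. We may assume that the principal formula lies in $\Gamma_2$. For the rules $\vee$ and $\wedge$, split each premise so that its first part is $\Gamma_1$, and apply the subinduction hypothesis. For $\vee$, keep the formula obtained. For $\wedge$, take the conjunction of the two formulas obtained. The provability conditions follow by propositional logic. The inclusions hold because the second part $\Gamma_2'$ of each premise satisfies $w(\Gamma_2') \subseteq w(\Gamma_2)$.

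For the rule $\Box$ we can write
\[
\Gamma_1 = \Diamond\Delta_1, \Sigma_1, \qquad \Gamma_2 = \Diamond\Delta_2, \Box A, \Sigma_2,
\]
where the premise splits into $\Delta_1, \Diamond\Delta_1$ and $\Delta_2, \Diamond\Delta_2, A$. If $\ov{A} \in \Theta_2$, then $\Gamma_2, \Diamond\Theta_2$ is initial, and we take $C = \top$. Otherwise apply the induction hypothesis to this splitting of the premise and the sets $\Theta_1$ and $\Theta_2 \cup \{\ov{A}\}$. It gives a formula $E$ with
\begin{align*}
&\vdash \Delta_1, \Diamond\Delta_1, \Diamond\Theta_1, E, & w(\ov{E}) &\subseteq w(\Delta_1, \Diamond\Delta_1),\\
&\vdash \Delta_2, \Diamond\Delta_2, A, \Diamond\Theta_2, \Diamond\ov{A}, \ov{E}, & w(E) &\subseteq w(\Delta_2, \Diamond\Delta_2, A).
\end{align*}
Take $C = \Box E$. Weaken the first sequent by $\Theta_1, \Diamond\ov{E}$ and the second by $\Theta_2, \Diamond\ov{E}$. Both become premises of $\BoxGL$, and Lemma \ref{sound} yields
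\[
\vdash \Diamond\Delta_1, \Diamond\Theta_1, \Box E, \Sigma_1, \qquad
\vdash \Diamond\Delta_2, \Diamond\Theta_2, \Diamond\ov{E}, \Box A, \Sigma_2 .
\]
These are the two provability conditions for $C$. Every literal of $E$ occurs in $\Delta_2$ or in $A$, and so occurs in $\Gamma_2$ under a modal operator. Hence $w(\Box E) \subseteq w(\Gamma_2)$. Likewise every literal of $\ov{E}$ occurs in $\Delta_1$, which gives $w(\Diamond\ov{E}) \subseteq w(\Gamma_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lyndon}]
By Theorem \ref{main}, the sequent $\ov{A}, B$ has an $\infty$-proof. Apply Lemma \ref{split} with $\Gamma_1 = \ov{A}$, $\Gamma_2 = B$ and $\Theta_1 = \Theta_2 = \emptyset$. We obtain $\vdash A \to C$ and $\vdash C \to B$, together with $w(C) \subseteq w(B)$ and $w(\ov{C}) \subseteq w(\ov{A})$. The last inclusion is equivalent to $w(C) \subseteq w(A)$.
\end{proof}

\end{document}
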